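# Euclidean quantum geometry of circular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhanov, Mangazeev and Sergeev showed that flipping one cube of a circular lattice preserves an ultra-local Poisson bracket of angles. They quantized this bracket in two infinite-dimensional representations, in neither of which are both angles of a face real. We extend their classical result to circular surfaces of any combinatorics and genus, in any ambient dimension, by identifying the symplectic form with the Atiyah–Bott form. For a cube the identity becomes the Schläfli formula for a spherical tetrahedron, whose volume gives a Lagrangian. We then quantize the real Euclidean geometry. For every $N\ge2$ the $q$-oscillator solution of the tetrahedron equation yields an $N$-state model whose spins are real angles. Its weights for Euclidean corners of even parity are Turaev–Viro $6j$-symbols times explicit product factors. Their large $N$ asymptotics is governed by a real circular hexahedron.

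## 1. Introduction

The tetrahedron equation has an origin in elementary geometry. Bazhanov, Mangazeev and Sergeev [1] considered lattices whose faces are quadrilaterals inscribed in circles. Each face has two independent angles $\alpha,\beta$, and the map from the front faces of a cube to its back faces preserves the bracket $\{\alpha_i,\beta_j\}=\delta_{ij}$. The variables
$$
k=\frac{\sin\beta}{\sin\alpha},\qquad a+a^*=2\cos\beta,\qquad a-a^*=2k\cos\alpha \tag{1}
$$
quantize to a $q$-oscillator. Its Fock representation gives the solution of [2,3], and its modular double gives a solution with continuous spins.

These quantizations describe other real forms of the geometry. In the Fock model $a^*$ is adjoint to $a$, so $\cos\alpha$ is imaginary. In the modular model $k^2<0$. The paper [1] also left open the geometric meaning of the bracket and the relation to invariants of 3-manifolds.

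Later work added cyclic representations [4], quantum cluster algebras [5], quantum dilogarithms on locally compact groups [6] and Teichmüller TQFT [7]. Their weights are built from quantum dilogarithms, and their spins are not Euclidean face angles. One can also solve the tetrahedron equation by triangulating cubes with Turaev–Viro weights, following Maillet's idea. As explained in [7], the resulting partition function is topological and does not see the lattice.

In this paper we treat the Euclidean geometry itself. In Section 2 we show that the form $\sum d\alpha\wedge d\beta$ of any circular surface is the Atiyah–Bott form of a natural flat connection. In Section 3 we attach a spherical tetrahedron to each circular hexahedron and obtain a variational principle. In Section 4 we take $q=e^{i\pi/N}$ and diagonalize the angle operators. The spins become the angles $\pi(j+\frac12)/N$, and one cube carries one quantum $6j$-symbol of level $2N-2$ (Theorem 4). This symbol is the quantum counterpart of the tetrahedron of Section 3.

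The operator used in Section 4 is a truncation of the known Fock solution. What is new, to our knowledge, is its form in the angle basis and the Euclidean geometry which it describes.

## 2. Discrete differential geometry: "Circularity as flatness"

### 2.1 Circular surfaces and their frames

Let $\Sigma$ be a compact connected oriented surface glued from quadrilaterals. Map its vertices to $\mathbb R^D$, $D\ge2$, so that the four vertices of every face are distinct and lie on a circle. The faces need not be convex.

Label the vertices of a face $1,2,3,4$ in positive order. Choose an orientation of its plane $E$, and let $J$ be the rotation by $\pi/2$ in $E$, extended by zero on $E^\perp$. Let $\alpha$ be the angle from the line $12$ to the line $14$, and $\beta$ the angle from $23$ to $21$, both modulo $\pi$. For a convex face traversed counterclockwise these are the interior angles at $1$ and $2$, as in [1].

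The face is circular exactly when the analogous angle at $3$ is $-\alpha$, and then the angle at $4$ is $-\beta$. Hence $d\alpha\wedge d\beta$ depends neither on the initial vertex nor on the orientation of $E$. On any smooth family of circular surfaces we get the two-form
$$
\Omega_\Sigma=\sum_{\text{faces}}d\alpha\wedge d\beta .
$$

Let $s_{uv}\in O(D)$ be the reflection in the hyperplane orthogonal to the edge $uv$. The relations between the angles give
$$
s_{14}s_{12}=s_{34}s_{23}=e^{2\alpha J},\qquad s_{12}s_{23}=e^{2\beta J}. \tag{2}
$$
Thus the reflections form a flat connection. On the universal cover of $\Sigma$ there is a *frame* $\psi_v\in O(D)$ with $\psi_v=\psi_u s_{uv}$, which we normalize to $1$ at a base vertex. Such frames for circular nets go back to Bobenko and Hertrich-Jeromin [8]. Put $\xi_v=d\psi_v\,\psi_v^{-1}$.

### 2.2 The Poisson structure

For a closed surface, a variation of a flat connection is represented by a closed one-form $c$ with values in the adjoint bundle. The Atiyah–Bott form [9] is $\omega_{AB}(c,c')=\int_\Sigma\operatorname{tr}(c\wedge c')$.

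**Theorem 1.** *If $\Sigma$ is a disc with the base vertex on its boundary, then*
$$
\Omega_\Sigma=\frac18\sum_{uv\in\partial\Sigma}\operatorname{tr}(\xi_u\wedge\xi_v), \tag{3}
$$
*which depends only on the directions of the boundary edges. If $\Sigma$ is closed, then $\Omega_\Sigma$ is the pull-back of $\frac14\omega_{AB}$. In particular, $\Omega_\Sigma=0$ for every circular sphere.*

*Proof.* We claim that on each face
$$
\sum_{i\in\mathbb Z_4}\operatorname{tr}(\xi_i\wedge\xi_{i+1})=\operatorname{tr}\big((\xi_3-\xi_1)\wedge(\xi_4-\xi_2)\big)=8\,d\alpha\wedge d\beta. \tag{4}
$$
The first equality follows by expanding. For the second, put $s=s_{12}$, $r=e^{2\beta J}$ and $t=e^{-2\alpha J}$. By (2), $\psi_3=\psi_1r$ and $\psi_4=\psi_2t$, while $\psi_2=\psi_1s$.

Write $dJ=\zeta J-J\zeta$, where $\zeta$ is a skew matrix of one-forms exchanging $E$ and $E^\perp$. Since $sJs=-J$,
$$
\begin{aligned}
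\psi_1^{-1}(\xi_3-\xi_1)\psi_1&=2J\,d\beta+(\zeta-r\zeta r^{-1}),\\
\psi_1^{-1}(\xi_4-\xi_2)\psi_1&=2J\,d\alpha+s(\zeta-t\zeta t^{-1})s .
\end{aligned}
$$
The block-diagonal terms contribute $8\,d\alpha\wedge d\beta$, because $\operatorname{tr}J^2=-2$. Mixed terms have zero trace.

Let $Z:E^\perp\to E$ be the block of $\zeta$. The off-diagonal terms contribute $-2\operatorname{tr}(Z^t\wedge MZ)$, where $M=(1-r)^t s(1-t)|_E$. This $2\times2$ matrix anticommutes with $J$, so it is symmetric and the contribution vanishes. This proves (4).

Since $\operatorname{tr}(\xi_u\wedge\xi_v)$ is antisymmetric in $u,v$, interior edges cancel when (4) is summed over a disc. This gives (3).

For a closed surface, cut each face into two triangles and interpolate $\xi$ linearly. For each tangent vector to the family, the differential of $\xi$ along the surface is a closed equivariant one-form $c$. It represents the variation of the monodromy. By the area formula for a triangle, the integral of $\operatorname{tr}(c\wedge c')$ over a face is half of the middle expression in (4), evaluated on the two tangent vectors. So $8\Omega_\Sigma=2\omega_{AB}$. ∎

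The canonical property found in [1] is the case of the front and back halves of a cube. Theorem 1 compares any two circular discs with the same boundary, whether or not they are related by flips. Two-forms like those in (3) are familiar from the theory of group-valued moment maps [10].

## 3. Variational principle for Euclidean circular lattices

### 3.1 Hexahedra and spherical tetrahedra

Consider a circular hexahedron in $\mathbb R^3$. Call it *generic* if the three edges at each vertex are not coplanar. Colour its vertices alternately, with white vertices $w_0,\dots,w_3$ and black vertices $b_0,\dots,b_3$, where $b_i$ is opposite to $w_i$. List the vertices of each face in positive order as $(w,b,w',b')$. Then $\alpha$ is a white angle and $\beta$ a black one.

Identify $\mathbb R^3$ with the imaginary quaternions. The reflection orthogonal to a unit vector $u$ is $-\operatorname{Ad}u$. So the frame lifts to unit quaternions $g_v\in S^3$, each defined up to sign, such that
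$$
u_{wb}=g_w^{-1}g_b\quad\text{is a unit vector along the edge } wb. \tag{5}
$$

**Theorem 2.** *The points $g_w$ are the vertices of a non-degenerate spherical tetrahedron, and the points $g_b$ are the poles of its faces. Every non-degenerate spherical tetrahedron arises in this way from a generic circular hexahedron. The signs of the $g_v$ and the orientations of the face planes can be chosen so that, on each face,*
$$
\beta\equiv\ell,\qquad \alpha\equiv\pi-\omega\pmod\pi, \tag{6}
$$
*where $\ell$ and $\omega$ are the length and the interior dihedral angle of the edge $g_wg_{w'}$.*

*Proof.* A quaternion is imaginary exactly when it is orthogonal to $1$. Hence (5) gives $g_{b_i}\perp g_{w_j}$ for $i\ne j$. By genericity, these three $g_{w_j}$ span $g_{b_i}^\perp$. If all four $g_w$ lay in one hyperplane, all $g_b$ would coincide up to sign, and the three edges at a white vertex would be parallel. So the tetrahedron is non-degenerate.

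Now start from any non-degenerate tetrahedron. Choose the poles with $\langle g_{b_i},g_{w_i}\rangle>0$ and define $u_{wb}$ by (5). On a face write $g_{w'}=g_we^{\ell n}$, with $n$ a unit vector and $0<\ell<\pi$. Then $u_{wb}$ and $u_{wb'}$ are orthogonal to $n$, and
$$
u_{w'b}=e^{-\ell n}u_{wb},\qquad u_{w'b'}=e^{-\ell n}u_{wb'} .
$$
Left multiplication by $e^{-\ell n}$ rotates $n^\perp$ through $-\ell$. So the four directions are coplanar and satisfy the condition of circularity, with $\beta\equiv\ell$. The three directions at each vertex are independent. Therefore six planes with these normals, in general position, bound a generic circular hexahedron with edge directions $u_{wb}$. It may be non-convex or self-intersecting.

Next write $u_{wb'}=e^{\alpha n}u_{wb}$ with $|\alpha|<\pi$. Then $|\alpha|$ is the distance between the poles $g_b$ and $g_{b'}$, which is $\pi-\omega$. Moreover,
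$$
\det(g_w,g_{w'},g_b,g_{b'})=\sin\ell\,\sin\alpha .
$$
For the face $(w_k,b_i,w_l,b_j)$ this determinant has the sign of $\det(g_{w_k},g_{w_l},g_{w_i},g_{w_j})$. Indeed, modulo the span of $g_{w_k},g_{w_l}$, the last two vectors in the two determinants form dual bases up to positive factors.

The colour-preserving rotations of the cube permute the indices evenly and act transitively on faces with a marked white vertex. So this sign is the same for all faces. Replacing one $g_w$ by $-g_w$ if necessary makes it positive. ∎

### 3.2 The Lagrangian and action

Let $V$ be the volume of the tetrahedron. The Schläfli formula [11] reads $2\,dV=\sum_e\ell_e\,d\omega_e$, and so $\sum_e d\ell_e\wedge d\omega_e=0$. By (6), this is exactly the canonical property of the cube. Define
$$
S=2V+\sum_e\ell_e(\pi-\omega_e),\qquad \mathcal L=S-\frac\pi2\sum_e\ell_e . \tag{7}
$$
Then $dS=\sum_e(\pi-\omega_e)\,d\ell_e$.

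Suppose the hexahedron is convex, and let $A_w,A_b$ be the interior angles of the face $(w,b,w',b')$. By (6), the pair $(A_w,A_b)$ is $(\pi-\omega,\ell)$ or $(\omega,\pi-\ell)$. In both cases
$$
d\mathcal L=\sum_{\text{faces}}\Big(A_w-\frac\pi2\Big)\,dA_b . \tag{8}
$$

On a cubic lattice, take one black angle per face as a variable and sum $\mathcal L$ over the cubes. Two adjacent cubes induce opposite orientations on their common face. By (8), the variation of its black angle gives
$$
A_w^{(1)}+A_{w'}^{(2)}=\pi,
$$
where the superscript labels the cube. This says that both cubes assign the same white angles to the face. Thus the Euler–Lagrange equations are the angle equations of the circular lattice.

**Remark.** Petrera and Suris [12] related spherical trigonometry to the *symmetric* reduction of the Darboux system. There a triangle corresponds to a cube and a tetrahedron to a 4-cube. Here no reduction is imposed, and a tetrahedron corresponds to a single cube.

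## 4. Quantization

### 4.1 Tetrahedron equation

Let $F$ have the basis $|n\rangle$, $n\ge0$, with
$$
a^+|n\rangle=|n+1\rangle,\qquad a^-|n\rangle=(1-q^{2n})|n-1\rangle,\qquad k|n\rangle=q^n|n\rangle .
$$
We use the Fock solution $R\in\operatorname{End}F^{\otimes3}$ of [1–3] in the gauge of Kuniba and Okado [13], where the following facts can be found. Its matrix elements are polynomials in $q$, finitely many in each column. It fixes $|000\rangle$, commutes with $k_1k_2$ and $k_2k_3$, and obeys $R^2=1$ and
$$
\begin{aligned}
R\,k_2a_1^\pm&=(k_3a_1^\pm+k_1a_2^\pm a_3^\mp)\,R,\\
R\,a_2^\pm&=(a_1^\pm a_3^\pm-q\,k_1k_3a_2^\pm)\,R,\\
R\,k_2a_3^\pm&=(k_1a_3^\pm+k_3a_1^\mp a_2^\pm)\,R .
\end{aligned} \tag{9}
$$
Up to signs and normalization, this is the quantized angle map of [1]. Finally,
$$
R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123}. \tag{10}
$$

From now on $N\ge2$ is an integer, and
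$$
h=\frac\pi N,\qquad q^{1/2}=e^{ih/2},\qquad \ell_j=\big(j+\tfrac12\big)h,\qquad j=0,\dots,N-1 .
$$
Since $a^-|N\rangle=0$, the oscillator acts on the $N$-dimensional quotient $F_N=F/(a^+)^NF$.

In each line of (9) with the upper signs, the two terms in brackets $q^2$-commute. As $q^2$ is a primitive $N$-th root of unity, the $N$-th power of their sum is the sum of their $N$-th powers. Each of these contains some $(a_i^+)^N$. So $R$ preserves the sum of the images of the $(a_i^+)^N$, and descends to a solution of (10) on $F_N^{\otimes3}$.

### 4.2 Angle operators

Define
$$
x=-q^{1/2}a^+-q^{-1/2}a^-,\qquad y=y^++y^-,
$$
$$
y^+=q^{-1/2}a^+k^{-1},\qquad y^-=-q^{-3/2}k^{-1}a^- .
$$
With $a^*=-q^{1/2}a^+$ and $a=-q^{-1/2}a^-$, these are orderings of $2\cos\beta$ and $2\cos\alpha$ in (1).

One has $|n\rangle\propto H_n(y)|0\rangle$, where $H_{n+1}=yH_n-(1-q^{-2n})H_{n-1}$. These are the $q$-Hermite polynomials
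$$
H_n(z+z^{-1})=\sum_m\binom nm_{q^{-2}}z^{n-2m}.
$$
So $F=\mathbb C[y]$ and $F_N=\mathbb C[y]/(H_N)$, with $H_N=z^N+z^{-N}$. Hence $y$ has the simple spectrum $\{-2\cos\ell_j\}$ on $F_N$. The minus sign only exchanges an angle with its supplement, and we call $\ell_j$ the angle of the spin $j$.

Introduce the bracket
$$
[u,v]=\frac{q^{1/2}uv-q^{-1/2}vu}{q-q^{-1}} .
$$
Let $\mathcal A$ be the algebra with generators $B_1,B_2$ and relations
$$
[[B_1,B_2],B_1]=B_2,\qquad [[B_2,B_1],B_2]=B_1 . \tag{11}
$$
This is the algebra $U_q'(so_3)$ of [14].

**Lemma 1.** *If $R(f_1\otimes f_2\otimes f_3)=\sum g_1\otimes g_2\otimes g_3$ in $\mathbb C[y]^{\otimes3}$, then in $\mathcal A$*
$$
f_3(B_2)\,f_2([B_2,B_1])\,f_1(B_1)=\sum g_1(B_1)\,g_2([B_1,B_2])\,g_3(B_2). \tag{12}
$$

*Proof.* The maps $[u,\cdot]$ and $[\cdot,u]$ commute. With $B_{12}=[B_1,B_2]$, the relations (11) therefore read $[B_{12},B_1]=B_2$ and $[B_2,B_{12}]=B_1$. These allow one to order any word, so the monomials $B_1^aB_{12}^bB_2^c$ span $\mathcal A$.

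The oscillator relations give
$$
[y,a^+]=k,\qquad [y,k]=-q^{-1}a^-,\qquad [k,y]=a^+,\qquad [a^-,y]=-qk, \tag{13}
$$
and $[y,a^-]|0\rangle=|0\rangle$. In particular, $[[y,z],y]=z$ for $z=a^+,k,a^-$.

Put $L_1=y_1$ and $L_2=Ry_3R$. By (9),
$$
L_2=k_1k_2^{-1}y_3+a_1^-y_2^++a_1^+y_2^- .
$$
So $L_1,L_2$ obey the first relation (11). Conjugation by $R$ turns $(L_2,L_1)$ into $(L_1,L_2)$ with the spaces $1$ and $3$ interchanged, which gives the second relation. Thus $\mathcal A$ acts on $F^{\otimes3}$.

On $|0\rangle\otimes|0\rangle\otimes F$ the operator $L_2$ acts as $y_3$. By (13), on $|0\rangle\otimes F\otimes F$ the operator $[L_1,L_2]$ acts as $y_2$. Therefore
$$
g_1(L_1)\,g_2([L_1,L_2])\,g_3(L_2)\,|000\rangle=g_1\otimes g_2\otimes g_3 .
$$
The map $u\mapsto u|000\rangle$ sends the spanning monomials of $\mathcal A$ to a basis, so it is injective. The same calculation with $1$ and $3$ interchanged, conjugated by $R$, shows that the left side of (12) is sent to $R(f_1\otimes f_2\otimes f_3)$. ∎

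This parallels the description of $R$ as a transition matrix for PBW bases of $U_q^+(sl_3)$ [15]. The role of $q$-Hermite polynomials in passing to the deformed relations (11) is known from [16].

### 4.3 Rapidity lines as Wilson lines

We use the recoupling theory of Kauffman and Lins [17] at $A=e^{ih/4}$, modulo negligible diagrams. This is the $SU(2)$ theory of level $2N-2$. Strands are labelled by spins, and $[n]=\sin(nh/2)/\sin(h/2)$.

A triple of integer spins is *admissible* if it obeys the triangle inequalities and its sum is at most $2N-2$. This says exactly that its three angles are the face angles of a non-degenerate Euclidean trihedral corner.

A spin-$\frac12$ loop around a strand of spin $j$ gives the factor $-2\cos\big((j+\frac12)h\big)$. Give every rapidity line the spin
$$
X=\tfrac12(N-1).
$$
The loop around $X$ vanishes, which is the quantum form of the statement that the lifted edge reflection is traceless. A closed $X$-line has the value $\Delta=(-1)^{N-1}[N]$.

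The space $\mathcal P=\operatorname{End}(X\otimes X)$ has a basis of projectors $P_j$, $j=0,\dots,N-1$, with $\operatorname{tr}P_j=d_j=[2j+1]$. We regard its elements as functions of $\ell\in\{\ell_j\}$. The loop around both strands is $B=-2\cos\ell$.

On three strands let $B_1,B_2$ be the loops around the pairs $12$ and $23$. Resolving their two crossings gives, as in [18],
$$
B_1B_2=q^{1/2}B_++q^{-1/2}B_-,\qquad B_2B_1=q^{-1/2}B_++q^{1/2}B_- .
$$
The other terms contain a loop around a single $X$ and vanish. Here $B_\pm=\sigma_1^{\pm1}B_2\sigma_1^{\mp1}$, where $\sigma\in\mathcal P$ is one of the two crossings.

Conjugation by $\tau=\sigma_1\sigma_2\sigma_1$ exchanges the indices $1$ and $2$. Hence
$$
[B_1,B_2]=\sigma_1B_2\sigma_1^{-1},\qquad [B_2,B_1]=\sigma_2B_1\sigma_2^{-1}. \tag{14}
$$
Since $\sigma_1$ commutes with $B_1$, we get $[[B_1,B_2],B_1]=\sigma_1\sigma_2B_1(\sigma_1\sigma_2)^{-1}=B_2$, and symmetrically. So (11) holds. Similar actions on powers of a spinor representation were studied by Wenzl [19].

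Identify $F_N$ with $\mathcal P$ by
$$
f(y)|0\rangle\longmapsto f(B)\,\sigma . \tag{15}
$$
Write $u^{(i)}$ for $u\in\mathcal P$ acting on the strands $i,i+1$.

**Theorem 3.** *If $R(u_1\otimes u_2\otimes u_3)=\sum v_1\otimes v_2\otimes v_3$ in $\mathcal P^{\otimes3}$, then*
$$
u_3^{(2)}u_2^{(1)}u_1^{(2)}=\sum v_1^{(1)}v_2^{(2)}v_3^{(1)} . \tag{16}
$$

*Proof.* Multiply (12) on the right by $\tau$. By (14), a term on the right side becomes $g_1(B_1)\sigma_1\cdot g_2(B_2)\sigma_2\cdot g_3(B_1)\sigma_1$. The left side is treated in the same way. ∎

Relations of the form (16) are called Yang–Baxter relations in the theory of planar algebras [20]. Here their coefficients solve the tetrahedron equation.

Theorem 3 extends at once to large lattices. Take a surface whose rapidity lines form a reduced word $(i_1,\dots,i_m)$, and put
$$
\Pi_\Sigma(u_1\otimes\dots\otimes u_m)=u_1^{(i_1)}\cdots u_m^{(i_m)} .
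$$
Let $U$ be the product of the operators $R$ over a block of cubes with front $\Sigma$ and back $\Sigma'$. Its matrix elements are the partition functions of the block. Applying (16) to each cube gives
$$
\Pi_{\Sigma'}\,U=\Pi_\Sigma . \tag{17}
$$
So with a boundary state $\lambda\circ\Pi_{\Sigma'}$ on the back, where $\lambda$ is any linear functional, the partition function of a block of any size reduces to a spin network on its front. This is the quantum counterpart of (3).

It remains to identify the second angle operator. Let $\tilde P_j$ be $P_j$ rotated by $90^\circ$. Let $\tilde B$ act on $\mathcal P$ by a loop around the two right legs, so that $\tilde B\tilde P_j=-2\cos\ell_j\,\tilde P_j$.

**Lemma 2.** *Under (15), $x$ becomes $\tilde B$, and*
$$
(\tilde Bf)(\ell)=-\frac{\sin(\ell+\frac h2)\,f(\ell+h)+\sin(\ell-\frac h2)\,f(\ell-h)}{\sin\ell}. \tag{18}
$$

*Proof.* Bending one leg turns $B,\tilde B$ into $B_1,B_2$. So $[[B,\tilde B],B]=\tilde B$, which in the basis $P_j$ reads
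$$
\big(\cos\ell_i-\cos(\ell_j+h)\big)\big(\cos\ell_i-\cos(\ell_j-h)\big)\,\tilde B_{ij}=0 .
$$
Thus $\tilde B_{ij}=0$ unless $|i-j|=1$ or $i=j\in\{0,N-1\}$. By rotation, $\tilde B_{00}$ is proportional to $\operatorname{tr}B=-2\sum_jd_j\cos\ell_j$. This vanishes by the symmetry $j\to N-1-j$.

The pairing $\operatorname{tr}(uv)$ is rotation invariant, so $\tilde B$ is symmetric: $d_i\tilde B_{ij}=d_j\tilde B_{ji}$. Also $\tilde B1=-2\cos(h/2)\,1$, because $1=\Delta\tilde P_0$. These conditions determine the rows of $\tilde B$ one after another, and (18) satisfies them.

The entries $\tilde B_{j+1,j}$ are non-zero. Comparing them on the two sides of $[B,\tilde B]=\sigma\tilde B\sigma^{-1}$ gives $\sigma(\ell\pm h)=-q^{1/2}e^{\pm i\ell}\sigma(\ell)$. Substitution into (18) yields
$$
\tilde B\sigma=-qB\sigma,\qquad \tilde B(B\sigma)=-(q^2B^2-q^2+1-q+q^{-1})\,\sigma .
$$
Directly from the definitions, $x|0\rangle$ and $xy|0\rangle$ are given by the same polynomials in $y$.

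So $T=x-\tilde B$ annihilates $\sigma$ and $B\sigma$. By (13) it also obeys $[[B,T],B]=T$, which expresses $TB^2$ through $BTB$, $B^2T$ and $T$. By induction $TB^n\sigma=0$ for all $n$, so $T=0$. ∎

### 4.4 The model with Euclidean angles as spins

Thus $P_j$ is an eigenbasis of $2\cos\alpha$ and $\tilde P_j$ an eigenbasis of $2\cos\beta$. On each face we diagonalize the black angle. For a cube whose front corner is black, this gives the weights
$$
R\,\big(\tilde P_{j_1'}\otimes P_{j_2'}\otimes\tilde P_{j_3'}\big)=\sum_{j_1,j_2,j_3}W^{j_1j_2j_3}_{j_1'j_2'j_3'}\;P_{j_1}\otimes\tilde P_{j_2}\otimes P_{j_3}.
$$
The spins $j_1,j_2,j_3$ are the three angles at that corner. Since $R^2=1$, cubes of the other colour carry $W^{-1}$.

Equation (10) takes the two-colour form
$$
W^{-1}_{123}\,W_{145}\,W^{-1}_{246}\,W_{356}=W^{-1}_{356}\,W_{246}\,W^{-1}_{145}\,W_{123},
$$
together with the same equation with $W$ and $W^{-1}$ exchanged. Equations of this type are discussed in [7].

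Let $\Theta$ and $\mathrm{Tet}$ be the theta and tetrahedral networks of [17]. The sign of $\Theta(a,b,c)$ is $(-1)^{a+b+c}$. The symmetric quantum $6j$-symbol is $\mathrm{Tet}$ divided by the square root of the absolute value of the product of its four $\Theta$'s. It is the Turaev–Viro weight [21] up to a sign convention. Put
$$
C(a,b,c)=\begin{Bmatrix}a&b&c\\X&X&X\end{Bmatrix}.
$$

**Theorem 4.** *Let $(j_1,j_2,j_3)$ be admissible with even sum. Then for all $j_1',j_2',j_3'$,*
$$
W^{j_1j_2j_3}_{j_1'j_2'j_3'}=(-1)^{N-1}\prod_{i=1}^3(-1)^{j_i'}d_{j_i'}\;
\frac{C(j_1,j_2',j_3')\,C(j_1',j_2,j_3')\,C(j_1',j_2',j_3)}{C(j_1,j_2,j_3)}
\begin{Bmatrix}j_1&j_2&j_3\\j_1'&j_2'&j_3'\end{Bmatrix}. \tag{19}
$$
*The factor $C(a,b,c)$ vanishes unless the triple is admissible with even sum $2g$. In that case*
$$
C(a,b,c)^2=\frac{G(g-a)\,G(g-b)\,G(g-c)}{[N]\,[2g+1]\,G(g)}>0,\qquad G(n)=\prod_{m=1}^n\frac{[2m-1]}{[2m]} . \tag{20}
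$$

*Proof.* Write $\Theta_j=\Theta(X,X,j)$. The projector $P_j$ is $d_j/\Theta_j$ times the diagram in which two $X$-lines merge into $j$ and split again. Recall that a triangle of $X$-lines with legs $a,b,c$ equals a trivalent vertex times $\mathrm{Tet}(a,b,c;X,X,X)/\Theta(a,b,c)$.

By Theorem 3,
$$
\tilde P^{(2)}_{j_3'}P^{(1)}_{j_2'}\tilde P^{(2)}_{j_1'}=\sum_{m_1,m_2,m_3}W^{m_1m_2m_3}_{j_1'j_2'j_3'}\;P^{(1)}_{m_1}\tilde P^{(2)}_{m_2}P^{(1)}_{m_3}.
$$
Close both sides as follows. Merge the upper ends of the strands $1,2$ into a line $j_1$, the two ends of the strand $3$ into $j_2$, and the lower ends of $1,2$ into $j_3$. Join these three lines at one vertex.

On the right only the term $m_i=j_i$ survives, and it equals $W\cdot\mathrm{Tet}(j_1,j_2,j_3;X,X,X)$.

On the left there appear three triangles of $X$-lines, with legs $t=(j_1,j_2',j_3')$, $(j_1',j_2,j_3')$ and $(j_1',j_2',j_3)$. Contracting them gives
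$$
W\cdot\mathrm{Tet}(j;X,X,X)=\prod_i\frac{d_{j_i'}}{\Theta_{j_i'}}\;\prod_t\frac{\mathrm{Tet}(t;X,X,X)}{\Theta(t)}\;\mathrm{Tet}(j;j') .
$$
On passing to $6j$-symbols, all absolute values of the $\Theta$'s cancel. The remaining sign is $(-1)^{N-1+\sum j_i+\sum j_i'}$. This gives (19), once we know that $C(j_1,j_2,j_3)\neq0$.

We turn to (20). The value of $\tilde P_b$ at $\ell_0$ is $d_b/\Delta$, so write $\tilde P_b=(d_b/\Delta)\,p_b$. Rotating (18) gives $p_0=1$ and
$$
2\cos\ell\,\sin\ell_b\;p_b=\sin\big((b+1)h\big)\,p_{b+1}+\sin(bh)\,p_{b-1}. \tag{21}
$$
This is the recurrence for the continuous $q$-ultraspherical polynomials $p_b=q^{b/2}C_b(\cos\ell;q\,|\,q^2)$. For generic $h$, Rogers' linearization formula [22, Eq. (8.5.1)] reads
$$
p_ap_b=\sum_c m_{ab}^c\,p_c,\qquad m_{ab}^c=\frac{[2c+1]\,G(g-a)\,G(g-b)\,G(g-c)}{[2g+1]\,G(g)}. \tag{22}
$$
The sum is over $|a-b|\le c\le a+b$ with $a+b+c=2g$ even.

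Let $h\to\pi/N$ with $a,b<N$. The numerators stay finite, while $G(n)$ has a simple pole for $N\le n\le2N-2$. So the terms with $c<N\le g$ disappear.

For $c\ge N$, the polynomial $p_c$ is $G(c)$ times a monic polynomial in $2\cos\ell$, and $G(c)/G(g)$ stays finite. Since $\sin Nh=0$, the recurrence (21) shows that in the limit this monic polynomial vanishes at every $\ell_j$. Hence (22) holds in $\mathcal P$ with the sum restricted to admissible triples.

Now evaluate $\operatorname{tr}(\tilde P_a\tilde P_b\tilde P_c)$ in two ways. As a diagram it is a prism with two $X$-triangles, equal to $(-1)^{N-1}d_ad_bd_c\,C(a,b,c)^2$. By (22) and $\operatorname{tr}(\tilde P_c\tilde P_{c'})=\delta_{cc'}d_c$, it equals $d_ad_b\,m_{ab}^c/\Delta$. This proves (20) and the vanishing statement. ∎

### 4.5 The quasi-classical limit

Fix $N_0$ and six integer spins whose four triples in (19) are admissible with even sums. Multiply the spins by $t$, put $N=t(N_0-1)+1$, and let $t\to\infty$. Suppose that the limiting angles are the edge lengths of a non-degenerate spherical tetrahedron. Such limits are dense among all spherical tetrahedra.

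Let $S$ be the action (7) of the tetrahedron with the edge lengths $\ell_{j_i},\ell_{j_i'}$. Let $\Gamma$ be the Gram determinant of its vertices. Let $\Gamma_0,\dots,\Gamma_3$ be those of its faces, with $\Gamma_0$ belonging to $(j_1,j_2,j_3)$. The theorem of Taylor and Woodward [23, main theorem, case (a), with $r=2N$] gives
$$
\begin{Bmatrix}j_1&j_2&j_3\\j_1'&j_2'&j_3'\end{Bmatrix}=\frac{2\pi}{(2N)^{3/2}\,\Gamma^{1/4}}\Big[\cos\Big(\frac{S}{h}+\frac\pi4\Big)+o(1)\Big]. \tag{23}
$$

**Remark.** The arXiv version of [23] prints the volume term of the phase as $-2V$. The Schläfli formula requires $+2V$, as in (7). This is confirmed by (20) when all six spins equal $X$. The symbol then vanishes for $N\equiv3\pmod4$, and so does the cosine for $S=7\pi^2/4$, but not for $5\pi^2/4$. Only the following corollary uses (23).

**Corollary.** *In this limit*
$$
W^{j_1j_2j_3}_{j_1'j_2'j_3'}=\pm\Big(\frac2N\Big)^{3/2}\Big(\frac{\Gamma_0}{\Gamma\,\Gamma_1\Gamma_2\Gamma_3}\Big)^{1/4}\prod_{i=1}^3\sin\ell_{j_i'}\,\Big[\cos\Big(\frac Sh+\frac\pi4\Big)+o(1)\Big], \tag{24}
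$$
*where $\pm$ is the sign of the prefactor in (19).*

*Proof.* If $nh$ stays in a compact subset of $(0,\pi)$, compare $G(n)$ with $\prod_{m\le n}(1-\frac1{2m})\sim(\pi n)^{-1/2}$. The logarithm of the ratio is a Riemann sum which tends to $\frac12\log(nh/\sin nh)$. So $G(n)\sim(N\sin nh)^{-1/2}$.

A spherical triangle with sides $\ell_a,\ell_b,\ell_c$ and half-perimeter $s$ has the Gram determinant
$$
\Gamma_\triangle=4\sin s\,\sin(s-\ell_a)\sin(s-\ell_b)\sin(s-\ell_c).
$$
Hence (20) gives $C^2\sim\pi^2/(2N^3\sqrt{\Gamma_\triangle})$. Insert this, $d_j\sim(2N/\pi)\sin\ell_j$ and (23) into (19). ∎

By Theorem 2, the tetrahedron in (24) is the frame of a real circular hexahedron whose black angles are the six spins. The derivatives of $S$ with respect to them are its white angles. So the weight oscillates with the action of the Euclidean hexahedron, with Planck constant $\pi/N$, and no analytic continuation is involved.

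## 5. Conclusion

The Poisson algebra of circular lattices is the Atiyah–Bott structure of their edge reflections. This holds for all circular surfaces, and for one cube it reduces to the Schläfli formula. At a root of unity the same picture survives quantization. Rapidity lines become traceless Wilson lines, face angles become spins, and a cube carries a quantum $6j$-symbol. This answers the question of [1] about the meaning of the bracket, and gives the connection with the Turaev–Viro theory which was suggested there.

Two limitations should be stated. First, the tetrahedron equation involves all $N$ states on each face. Formula (19) covers only the entries of $W$ with a Euclidean corner of even parity. The other entries, and those of $W^{-1}$, are determined by (9) and (15), but we have no comparable closed form for them. Second, the asymptotics (24) concerns one weight. For a whole lattice we have the exact identity (17), but we have not proved a stationary phase estimate for the sum over interior spins.

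## References

1. V. V. Bazhanov, V. V. Mangazeev, S. M. Sergeev, Quantum geometry of 3-dimensional lattices, arXiv:0801.0129.
2. M. M. Kapranov, V. A. Voevodsky, 2-categories and Zamolodchikov tetrahedra equations, Proc. Sympos. Pure Math. **56** (1994), Part 2, 177–259.
3. V. V. Bazhanov, S. M. Sergeev, Zamolodchikov's tetrahedron equation and hidden structure of quantum groups, J. Phys. A **39** (2006) 3295–3310.
4. V. V. Bazhanov, V. V. Mangazeev, S. M. Sergeev, Quantum geometry of 3-dimensional lattices and tetrahedron equation, arXiv:0911.3693.
5. R. Inoue, A. Kuniba, X. Sun, Y. Terashima, J. Yagi, Solutions of tetrahedron equation from quantum cluster algebra associated with symmetric butterfly quiver, SIGMA **20** (2024).
6. V. V. Bazhanov, R. M. Kashaev, V. V. Mangazeev, S. M. Sergeev, Quantum dilogarithms and new integrable lattice models in three dimensions, arXiv:2512.23338.
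7. M. Shim, X. Sun, H. E. Wang, J. Yagi, Solving the tetrahedron equation by Teichmüller TQFT, arXiv:2602.22060; J. Yagi, State integral models and the tetrahedron equation, arXiv:2603.09230.
8. A. I. Bobenko, U. Hertrich-Jeromin, Orthogonal nets and Clifford algebras, arXiv:math/9802126.
9. M. F. Atiyah, R. Bott, Phil. Trans. Roy. Soc. London A **308** (1983) 523–615; W. M. Goldman, Adv. Math. **54** (1984) 200–225.
10. A. Alekseev, A. Malkin, E. Meinrenken, Lie group valued moment maps, J. Differential Geom. **48** (1998) 445–495.
11. J. Milnor, The Schläfli differential equality, in *Collected Papers*, Vol. 1, Publish or Perish, 1994.
12. M. Petrera, Yu. B. Suris, Spherical geometry and integrable systems, arXiv:1208.3625.
13. A. Kuniba, M. Okado, Tetrahedron and 3D reflection equations from quantized algebra of functions, arXiv:1208.1586; see also arXiv:1311.4258, Section 2.2 and Appendix A, and A. Kuniba, arXiv:1803.01586, Section 2.1.
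14. A. M. Gavrilik, A. U. Klimyk, $q$-deformed orthogonal and pseudo-orthogonal algebras and their representations, Lett. Math. Phys. **21** (1991) 215–220.
15. S. M. Sergeev, Tetrahedron equations and nilpotent subalgebras of $U_q(sl_n)$, arXiv:0707.4029; A. Kuniba, M. Okado, Y. Yamada, SIGMA **9** (2013) 049.
16. W. R. Casper, S. Kolb, M. Yakimov, Bivariate continuous $q$-Hermite polynomials and deformed quantum Serre relations, J. Algebra Appl. **20** (2021).
17. L. H. Kauffman, S. L. Lins, *Temperley–Lieb Recoupling Theory and Invariants of 3-Manifolds*, Princeton University Press, 1994.
18. D. Bullock, J. H. Przytycki, Multiplicative structure of Kauffman bracket skein module quantizations, Proc. Amer. Math. Soc. **128** (2000) 923–931.
19. H. Wenzl, On centralizer algebras for spin representations, Comm. Math. Phys. **314** (2012) 243–263.
20. Z. Liu, Yang–Baxter relation planar algebras, arXiv:1507.06030.
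21. V. G. Turaev, O. Y. Viro, State sum invariants of 3-manifolds and quantum $6j$-symbols, Topology **31** (1992) 865–902.
22. G. Gasper, M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.
23. Y. U. Taylor, C. T. Woodward, $6j$ symbols for $U_q(\mathfrak{sl}_2)$ and non-Euclidean tetrahedra, arXiv:math/0305113.
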